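\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}

\begin{document}

\title[Embedding theorems for arbitrary radial weights]{Embedding theorems for Bergman spaces induced by arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om$ be any radial weight on the unit disc. For all $0<p,q<\infty$ and $n\in\N\cup\{0\}$ we describe the positive Borel measures $\mu$ for which $f\mapsto f^{(n)}$ is bounded from the Bergman space $A^p_\om$ into $L^q(\mu)$. No doubling, smoothness or decay is required of $\om$. The proof uses a polygon inscribed in the graph of the logarithmic moments of $\om$ to split the problem into embedding problems for the Hardy space.
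\end{abstract}

\maketitle

\section{Introduction}

We determine, for every radial weight $\om$ on the unit disc $\D$, the positive Borel measures $\mu$ on $\D$ that satisfy
\begin{equation}\label{main}
\|f^{(n)}\|_{L^q(\mu)}\le C\|f\|_{A^p_\om},\quad f\in A^p_\om,
\end{equation}
where $0<p,q<\infty$ and $n\in\N\cup\{0\}$. A radial weight is a non-negative integrable function of $|z|$ with $\widehat\om(r)=\int_r^1\om(u)\,du>0$ for all $r<1$; without this positivity $A^p_\om$ is not complete. Measures are assumed to be finite on compact sets, as \eqref{main} requires. We write $D^{(n)}f=f^{(n)}$, and call $\mu$ a $q$-Carleson measure for $A^p_\om$ if \eqref{main} holds with $n=0$.

Luecking \cite{Lu85,Lu93} settled the problem for the standard weights. Pel\'aez and R\"atty\"a \cite{PR15} solved it for all $p,q,n$ in the class $\DD$ defined by $\widehat\om(r)\le C\widehat\om(\frac{1+r}2)$, and theirs is the result we extend. A separate line of work treats rapidly decreasing weights under regularity assumptions on $\log\om$ \cite{Ol,PP,HLS}; see \cite{Large} for recent results involving derivatives. Non-radial weights, which we do not consider, are studied under other regularity assumptions in \cite{Co,FGHZ}. The $L^p$-boundedness of the Bergman projection has lately been decided for all radial weights \cite{LW}, but we know of no earlier description of \eqref{main} in that generality, even for $p=q=2$ and $n=0$.

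The known criteria use Carleson squares when $\om\in\DD$, and discs much smaller than hyperbolic ones when $\om$ decreases rapidly. A general weight may vanish on annuli and switch between these regimes infinitely often. We therefore compare moments instead. For $x\ge0$ and a bounded open interval $I\subset\mathbb R$, let $V(I)=\{re^{i\theta}:0<r<1,\ \theta\in I\}$ and
$$
\om_x=\int_\D|z|^x\om(z)\,dA(z),\qquad \mu_x(I)=\int_{V(I)}|z|^x\,d\mu(z),
$$
where $dA$ is the normalized area measure. The pair $(x,I)$ is called \emph{admissible} if
$$
x\ge1/|I|\quad\text{and}\quad \om_{x-1/|I|}\,\om_{x+1/|I|}\le8\,\om_x^2 .
$$
Throughout, $\al=q/p$, and $s=p/(p-q)$ if $q<p$, while $s=\infty$ if $q\ge p$. With the suprema taken over admissible pairs, define
$$
C_{\om,n}(\mu)=\sup_{(x,I)}\frac{x^{nq}\mu_{\al x}(I)}{(|I|\om_x)^\al},\qquad
M_{\om,n}(\mu)(re^{i\theta})=\sup_{(x,I):\,\theta\in I}\frac{x^{nq}\,r^{(1-\al)x}\mu_{\al x}(I)}{|I|\om_x}.
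$$
Finally, let $B^\om_a(z)=\sum_{m\ge0}(\overline az)^m/\om_{2m}$ be the reproducing kernel of $A^2_\om$.

\begin{theorem}\label{T1}
Let $0<p,q<\infty$, let $\om$ be a radial weight and $\mu$ a positive Borel measure on $\D$.
\begin{itemize}
\item[\rm(a)] If $q<p$, then $\mu$ is a $q$-Carleson measure for $A^p_\om$ if and only if $M_{\om,0}(\mu)\in L^{\frac p{p-q}}_\om$.
\item[\rm(b)] If $q\ge p$, then $\mu$ is a $q$-Carleson measure for $A^p_\om$ if and only if $C_{\om,0}(\mu)<\infty$.
\item[\rm(c)] $\mu$ is a $2$-Carleson measure for $A^2_\om$ if and only if
$$
\sup_{a\in\D}\frac1{B^\om_a(a)}\int_\D|B^\om_a|^2\,d\mu<\infty .
$$
\end{itemize}
\end{theorem}

In particular, for every radial weight the $q$-Carleson measures for $A^p_\om$ depend only on $q/p$. If $\om\in\DD$, all pairs with $|I|\ge C(\om)/x$ are admissible and $\om_x\asymp\widehat\om(1-1/x)$ for large $x$, which leads back to Carleson squares. If $\om(r)=e^{-1/(1-r)}$, the shortest admissible intervals have length of order $x^{-3/4}$ and $r^x\om(r)$ peaks near $1-r=x^{-1/2}$, which leads back to the discs of radius $(1-|z|)^{3/2}$ in \cite{PP}.

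The proof is based on a polygon inscribed in the graph of the convex function $L(x)=\log\om_x$. Put $x_0=0$, and let $x_k$ be the least $y>x_{k-1}$ for which the largest vertical distance between the graph and its chord over $[x_{k-1},y]$ equals $1$. Write the chord over $[x_{k-1},x_k]$ as $x\mapsto\log(c_kr_k^x)$, and set $N_k=x_k-x_{k-1}$. We will see that $\|f\|^p_{A^p_\om}\asymp\sum_kc_kM_p^p(r_k,f)$, and that each circle $|z|=r_k$ acts, from both sides and down to the scale $1/N_k$, like the boundary of a Hardy space.

Sequences of degrees and radii adapted to a general weight were used by Lusky \cite{Lus} and by Harutyunyan and Lusky \cite{HL} to decompose norms. Abakumov and Doubtsov \cite{AD} used polygonal approximation of logarithmically convex weights, and Jacob, Partington and Pott \cite{JPP} replaced doubling weights by point masses. Our discretization is in the spirit of these works. The use of random signs comes from \cite{Lu93}, and smooth polynomial blocks are a standard tool \cite{Pav}.

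Derivatives need a separate treatment, since the Littlewood--Paley formula fails for general weights \cite{PR21}. Put $r_0=0$ and $R_k=r_ke^{1/N_k}$, and let $\ka(z)=x_k$ for $r_k<|z|\le r_{k+1}$, with $\ka(0)=0$. For $k\ge2$ define
$$
H_k=\left\{z:R_ke^{-1/(2x_{k-1})}<|z|\le r_k\right\},\qquad
\Phi_k(w)=\frac{\mu(H_k\cap R_k\Delta(w))}{c_k^{\al}(1-|w|)^{1+nq}},\quad w\in\D,
$$
where $\Delta(w)$ is the pseudohyperbolic disc of center $w$ and radius $\frac12$. The annulus $H_k$ is empty unless $x_k>3x_{k-1}$. The classical tent spaces $T^s_u$ are recalled in Section~\ref{S2}.

\begin{theorem}\label{T2}
Let $0<p,q<\infty$ and $n\in\N$, let $\om$ be a radial weight and $\mu$ a positive Borel measure on $\D$. Then $D^{(n)}:A^p_\om\to L^q(\mu)$ is bounded if and only if
\begin{itemize}
\item[\rm(a)] $C_{\om,n}(\mu)<\infty$, when $q>p$ or $2\le q=p$;
\item[\rm(b)] $M_{\om,n}(\mu)\in L^{\frac p{p-q}}_\om$, when $2\le q<p$;
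\item[\rm(c)] $\ka^{nq}\mu$ is a $q$-Carleson measure for $A^p_\om$ and $\big\{\|\Phi_k\|_{T^s_{2/(2-q)}}\big\}_{k\ge2}\in\ell^s$, when $q\le p$ and $q<2$.
\end{itemize}
\end{theorem}

\section{Preliminary results}\label{S2}

From now on the constants implicit in $\lesssim$ and $\asymp$ depend at most on $p,q,n$. We write $M_p(r,f)$ for the integral means, $P[v]$ for the Poisson integral, and $\M$ for the Hardy--Littlewood maximal operator on $2\pi$-periodic functions. With $d\om(r)=2r\om(r)\,dr$ we have $\|f\|^p_{A^p_\om}=\int_0^1M_p^p(r,f)\,d\om(r)$. The proofs use only that $d\om$ is a finite measure on $(0,1)$ that charges every interval $(r,1)$. When a point $z$ is under discussion, $t$ stands for $\log|z|$.

The function $L$ is continuous, convex and decreasing on $[0,\infty)$, and $L(x)\to-\infty$ while $L(x)/x\to0$ as $x\to\infty$. Hence the slope of the chord over $[x_{k-1},y]$ tends to $0$ as $y\to\infty$, and its distance from the graph varies continuously from $0$ to $\infty$. Thus $x_k$ is well defined. The continuity of $L$ gives $x_k\to\infty$, and then the slopes $t_k=\log r_k$ increase to $0$. The polygon $\Lambda(x)=\max_k(\log c_k+xt_k)$ satisfies $L\le\Lambda\le L+1$.

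Choose $y\in(x_{k-1},x_k)$ and $y'\in(x_k,x_{k+1})$ at which $\Lambda-L=1$. The chord of $L$ over $[y,x_k]$ has slope at least $t_k+1/N_k$, and the chord over $[x_k,y']$ has slope at most $t_{k+1}-1/N_{k+1}$. By convexity,
\begin{equation}\label{sep}
t_{k+1}-t_k\ge\frac1{N_k}+\frac1{N_{k+1}},\quad k\ge1 .
\end{equation}
In particular, $N_k\to\infty$.

For $t<0$ let $\psi(t)=\sup_{x\ge0}(xt-\Lambda(x))$, and set
$$
W(z)=e^{\psi(t)},\qquad E(x,t)=\Lambda(x)+\psi(t)-xt\ge0 .
$$
With $t_0=-\infty$, the function $\psi$ is affine with slope $x_k$ between $t_k$ and $t_{k+1}$. More precisely, $W(z)=|z|^{x_k}/\om_{x_k}$ for $r_k\le|z|\le r_{k+1}$, and $W(r_k)=1/c_k$ for $k\ge1$. Moreover,
\begin{equation}\label{mon}
\frac{|z|^x}{\om_x}\asymp W(z)e^{-E(x,t)},\quad x\ge0,\quad z\ne0 .
\end{equation}
For $k\ge2$ consider the annuli
$$
U_k^-=\left\{z:\tfrac{t_{k-1}+t_k}2<t\le t_k\right\},\quad
U_k^+=\left\{z:t_k<t\le\tfrac{t_k+t_{k+1}}2\right\},\quad U_k=U_k^-\cup U_k^+,
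$$
and the intervals $J_k^-=[t_{k-1},t_k+1/N_k]$ and $J_k^+=[t_k-1/N_k,t_{k+1}]$. Note that $\ka=x_{k-1}$ on $U_k^-$ and $\ka=x_k$ on $U_k^+$. The local scale at $z\in U_k$ is
$$
\rho(z)=|t-t_k|+1/N_k .
$$

\begin{lemma}\label{Lgeo}
Let $x_{m-1}\le x\le x_m$.
\begin{itemize}
\item[\rm(i)] For $j\ge1$ we have $E(x,t_j)\ge|m-j|-1$, and $E(x,t)\ge|m-j|-2$ whenever $t_{j-1}\le t\le t_{j+1}$.
\item[\rm(ii)] $E(x,t_m)=0$, and $E(x,t)=|x-\ka(z)|\,|t-t_m|$ for $z\in U_m$.
\item[\rm(iii)] If $z\in U_k^\pm$, then $J_k^\pm$ contains $[t-\rho(z)/3,t+\rho(z)/3]$, and
$$
0\le\psi(\tau)-\psi(t)-\ka(z)(\tau-t)\le1,\quad\tau\in J_k^\pm .
$$
Moreover, $|x-\ka(z)|\rho(z)\le3(E(x,t)+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $E(x,\cdot)$ vanishes at $t_m$ and has slope $x_j-x$ on $[t_j,t_{j+1}]$. This gives (ii). The slope is at least $N_j$ if $j>m$ and at most $-N_{j+1}$ if $j<m-1$, so (i) follows from \eqref{sep}.

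Let $z\in U_k^-$. The distance from $t$ to the right end of $J_k^-$ is $\rho(z)$. The distance to the left end is at least $(t_k-t_{k-1})/2$, which is at least $\rho(z)/3$ by \eqref{sep}. The expression in (iii) equals $N_k\max\{\tau-t_k,0\}$, and so it lies in $[0,1]$. The case $z\in U_k^+$ is symmetric. Finally, $0\le E(x,t+h)\le E(x,t)-(x-\ka(z))h+1$ for $h=\pm\rho(z)/3$.
\end{proof}

The next lemma replaces $\om$ by point masses. We will apply it both to integral means and to $M_{\om,n}(\mu)$.

\begin{lemma}\label{Ldisc}
Let $G(r)=\sup_\iota A_\iota r^{y_\iota}$, where $A_\iota\in[0,\infty]$ and $y_\iota\ge0$. Put $a_0=0$ and $a_k=c_kG(r_k)$ for $k\ge1$. Then $G(r)\le(a_k+a_{k+1})W(r)$ for $r_k\le r\le r_{k+1}$, and
$$
\int_0^1G\,d\om\asymp\sum_{k\ge1}a_k .
$$
\end{lemma}

\begin{proof}
On $[r_k,r_{k+1}]$ each function $r^{y_\iota}/W(r)$ is monotone, and it is non-decreasing if $k=0$. This gives the pointwise bound. The upper bound for the integral follows because
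\begin{equation}\label{unit}
\int_{[r_k,r_{k+1}]}W\,d\om\le\frac1{\om_{x_k}}\int_0^1r^{x_k}\,d\om(r)=1 .
\end{equation}

For the lower bound we may assume that $0<A_\iota<\infty$. A countable subfamily has the same supremum, so by monotone convergence we may also assume that the family is finite. Then $\sum a_k<\infty$, since $c_k=\om_0e^{-E(0,t_k)}\le\om_0e^{2-k}$. Choose $\xi_k\ge0$ with $G(r)\ge G(r_k)(r/r_k)^{\xi_k}$ for all $r$. If $\xi_k\ge x_{k+1}$, then \eqref{sep} gives
$$
a_{k+1}\ge a_ke^{(\xi_k-x_k)(t_{k+1}-t_k)}\ge ea_k .
$$
Likewise $a_{k-1}\ge ea_k$ if $k\ge2$ and $\xi_k\le x_{k-2}$. The indices of these two kinds thus contribute at most the fraction $2/e<1$ of $\sum a_k$.

For any other $k$ we have $\xi_k\in[x_{m-1},x_m]$ with $|m-k|\le1$. By \eqref{mon}, \eqref{unit} and Lemma~\ref{Lgeo}(i),
$$
\int_{[r_j,r_{j+1}]}r^{\xi_k}\,d\om(r)\lesssim e^{-|j-k|}\om_{\xi_k},\quad j\ge0 .
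$$
Hence, for a large absolute constant $K$, the union $\Omega_k$ of the intervals $[r_j,r_{j+1}]$ with $|j-k|\le K$ carries at least half of $\om_{\xi_k}$. Therefore
$$
\int_{\Omega_k}G\,d\om\ge\frac12G(r_k)r_k^{-\xi_k}\om_{\xi_k}\ge\frac{a_k}{2e},
$$
where we used $\om_\xi\ge e^{\Lambda(\xi)-1}\ge c_kr_k^\xi/e$. The sets $\Omega_k$ have bounded overlap, and summation completes the proof.
\end{proof}

By Hardy's convexity theorem, $G(r)=M_p^p(r,f)$ has the form required in the lemma. Thus, with $a_k(f)=c_kM_p^p(r_k,f)$,
\begin{equation}\label{norm}
\|f\|^p_{A^p_\om}\asymp\sum_{k\ge1}a_k(f),\qquad
M_p^p(r,f)\le\big(a_k(f)+a_{k+1}(f)\big)W(r),\quad r_k\le r\le r_{k+1}.
\end{equation}

We finally recall the solution of the problem for $H^p$. For a positive measure $\eta$ on $\D$, let $\|\eta\|_n$ be the least $C$ such that $\int|g^{(n)}|^q\,d\eta\le C\|g\|^q_{H^p}$ for all $g\in H^p$. Put $S(I)=\{e^{-\tau+i\theta}:0<\tau\le|I|,\ \theta\in I\}$ and
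$$
\eta_n^*(\theta)=\sup_{I\ni\theta}\frac{\eta(S(I))}{|I|^{1+nq}},\qquad
\Phi_\eta(w)=\frac{\eta(\Delta(w))}{(1-|w|)^{1+nq}} .
$$
With $\Gamma(\theta)=\{w:|w-e^{i\theta}|<2(1-|w|)\}$, the tent space norms of $\Phi\ge0$ are
$$
\|\Phi\|_{T^s_u}^s=\int_0^{2\pi}\Big(\int_{\Gamma(\theta)}\frac{\Phi(w)^u\,dA(w)}{(1-|w|)^2}\Big)^{s/u}d\theta,\qquad
\|\Phi\|_{T^\infty_u}^u=\sup_I\frac1{|I|}\int_{S(I)}\frac{\Phi(w)^u\,dA(w)}{1-|w|}.
$$

\begin{theoremA}
Let $\eta$ be carried by $\{\frac12\le|w|<1\}$.
\begin{itemize}
\item[\rm(i)] If $q>p$, or $q=p\ge2$, or $q=p$ and $n=0$, then $\|\eta\|_n\asymp\sup_I\eta(S(I))/|I|^{\al+nq}$.
\item[\rm(ii)] If $q<p$, and $n=0$ or $q\ge2$, then $\|\eta\|_n\asymp\|\eta_n^*\|_{L^s(0,2\pi)}$.
\item[\rm(iii)] If $n\ge1$, $q\le p$ and $q<2$, then $\|\eta\|_n\asymp\|\Phi_\eta\|_{T^s_{2/(2-q)}}$.
\end{itemize}
\end{theoremA}

This is due to Carleson \cite{Ca}, Duren \cite{Du}, Videnskii \cite{Vi} and Luecking \cite{Lu85,Lu91}; see also \cite{Pe} for the setting of the disc. The norm equivalences follow from the qualitative statements, because both sides are monotone, homogeneous and countably subadditive in $\eta$.

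For $n\ge1$ the conditions in (i) and (ii) are usually written as $\Phi_\eta(w)\le C(1-|w|)^{\al-1}$ and $\Phi^*_\eta\in L^s$, where $\Phi_\eta^*(\theta)=\sup_{\Gamma(\theta)}\Phi_\eta$. They are equivalent to ours. Indeed, near the boundary $\Delta(w)$ lies in a square of side comparable to $1-|w|$. Conversely, $\eta(S(I))\lesssim\int_{S(CI)}\Phi_\eta(w)(1-|w|)^{nq-1}dA(w)$, which gives the bound in (i), and also $\eta_n^*\lesssim\M\Phi_\eta^*$.

\section{Reduction to Hardy spaces}

Fix $k_0\ge2$ such that $t_{k_0-1}\ge-\frac1{10}$ and $N_k\ge8p(n+1)$ for all $k\ge k_0$. Then $\rho\le\frac1{10}$, $|z|\ge\frac9{10}$ and $\ka\ge10$ on $U_k$ for $k\ge k_0$. We fold $U_k$ into the disc by
$$
\pi_k(z)=e^{-\rho(z)}\frac z{|z|}=
\begin{cases}z/R_k,&z\in U_k^-,\\ e^{-1/N_k}r_k/\overline z,&z\in U_k^+.\end{cases}
$$
By \eqref{sep}, $H_k=\{z\in U_k^-:\ka(z)\rho(z)<\frac12\}$. Since $\ka\rho\ge x_k/N_k\ge1$ on $U_k^+$, we have
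\begin{equation}\label{layer}
\ka\rho\ge\tfrac12\ \text{ on }U_k\setminus H_k,\qquad W\asymp1/c_k\ \text{ on }H_k .
\end{equation}
Let $\nu_k$ be the image of $\ka^{nq}W^\al\mu|_{U_k}$ under $\pi_k$. Let $\eta_k$ be the image of $c_k^{-\al}\mu|_{H_k}$ if $n\ge1$, and $\eta_k=0$ if $n=0$. These measures are finite and carried by $\{\frac9{10}\le|w|\le e^{-1/N_k}\}$, so the numbers
$$
\sigma_k=\|\nu_k\|_0+\|\eta_k\|_n,\quad k\ge k_0,
$$
are finite.

\begin{theorem}\label{Tred}
$D^{(n)}:A^p_\om\to L^q(\mu)$ is bounded if and only if $\{\sigma_k\}\in\ell^s$. If $\mu$ is carried by $\bigcup_{k\ge k_0}U_k$, then $\|D^{(n)}\|^q\asymp\|\{\sigma_k\}\|_{\ell^s}$.
\end{theorem}

Norm convergence in $A^p_\om$ implies locally uniform convergence, so the restriction of $\mu$ to a compact set does not affect boundedness. It is therefore enough to prove the second assertion.

\subsection{Sufficiency}

We first dominate $f$ on both halves of $U_k$ by a single $H^p$-function.

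\begin{lemma}\label{Lmaj}
Let $f\in A^p_\om$ and $k\ge k_0$. There is $G_k\in H^p$ such that $\|G_k\|^p_{H^p}\lesssim a_{k-1}(f)+a_k(f)+a_{k+1}(f)$ and
$$
|f(\zeta)|^p\le W(z)\,|\zeta/z|^{\ka(z)}\,|G_k(\pi_k(z))|^p,\quad z\in U_k,\quad|\zeta-z|\le\rho(z)/10 .
$$
\end{lemma}

\begin{proof}
Assume that $f\not\equiv0$. Fix a sign and let $\ka$ be the value of $\ka(z)$ on $U_k^\pm$, so that $W(z)|\zeta/z|^\ka=|\zeta|^\ka/\om_\ka$ for $z\in U_k^\pm$. The function
$$
v(\zeta)=\left(\om_\ka|\zeta|^{-\ka}|f(\zeta)|^p\right)^{1/2}
$$
is subharmonic in $\D\setminus\{0\}$, because $\log v$ is. Let $R'<R''$ be the radii of the annulus $\{\log|\zeta|\in J_k^\pm\}$, and let $v'$ and $v''$ be the restrictions of $v$ to its boundary circles. By Lemma~\ref{Lgeo}(iii), $v^2\le e|f|^p/W$ on this annulus. Hence \eqref{norm} gives
$$
\|v'\|_{L^2}^2+\|v''\|_{L^2}^2\lesssim a_{k-1}(f)+a_k(f)+a_{k+1}(f).
$$
By the maximum principle, $v(\zeta)\le P[v''](\zeta/R'')+P[v'](R'/\overline\zeta)$ in the annulus.

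Let $z\in U_k^\pm$ and $|\zeta-z|\le\rho(z)/10$. Then $|\log(\zeta/z)|\le\rho(z)/6$, so both $\log(R''/|\zeta|)$ and $\log(|\zeta|/R')$ are at least $\rho(z)/6$ by Lemma~\ref{Lgeo}(iii). The usual estimate for Poisson integrals now yields
$$
v(\zeta)\lesssim\M v'(\theta)+\M v''(\theta)\quad\text{whenever }|\theta-\arg z|\le\rho(z).
$$
The harmonic measure of this arc at $\pi_k(z)$ is bounded below. Thus $v(\zeta)\le CP[u](\pi_k(z))$, where $u$ is the sum of the four maximal functions that arise from the two signs. Let $\mathcal H$ be the analytic function with real part $CP[u]$ and $\mathcal H(0)>0$. Then $G_k=\mathcal H^{2/p}$ has the required properties, since $\|G_k\|^p_{H^p}\lesssim\|u\|_{L^2}^2$.
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem~\ref{Tred}]
We claim that
\begin{equation}\label{local}
\int_{U_k}|f^{(n)}|^q\,d\mu\lesssim\sigma_k\big(a_{k-1}(f)+a_k(f)+a_{k+1}(f)\big)^\al .
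\end{equation}
For $n=0$ this is Lemma~\ref{Lmaj} with $\zeta=z$, integrated against $\mu$.

Let $n\ge1$. If $z\in U_k\setminus H_k$, then \eqref{layer} allows us to use the lemma on the circle $|\zeta-z|=1/(20\ka(z))$, where $|\zeta/z|^{\ka(z)}\le e$. Cauchy's estimate gives
$$
|f^{(n)}(z)|^q\lesssim\ka(z)^{nq}W(z)^\al|G_k(\pi_k(z))|^q,
$$
so the integral over $U_k\setminus H_k$ is $\lesssim\|\nu_k\|_0\|G_k\|^q_{H^p}$.

If $H_k\ne\emptyset$, then $x_k<\frac32N_k$, and hence $c_kW(R_k)=e^{x_k/N_k}\lesssim1$. For $g(w)=f(R_kw)$ we obtain from \eqref{norm}
$$
\int_{H_k}|f^{(n)}|^q\,d\mu\lesssim c_k^\al\int|g^{(n)}|^q\,d\eta_k\le\|\eta_k\|_n\big(c_kM_p^p(R_k,f)\big)^\al\lesssim\|\eta_k\|_n\big(a_k(f)+a_{k+1}(f)\big)^\al .
$$
This proves \eqref{local}. Now sum over $k$, using H\"older's inequality if $\al<1$ and $\ell^1\subset\ell^\al$ if $\al\ge1$, and apply \eqref{norm}.
\end{proof}

\subsection{Testing on polynomials}

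We need three standard facts, valid for all $0<p<\infty$. Fix a smooth function $\varphi$ supported in $[-1,1]$ with $\sum_{j\in\mathbb Z}\varphi(y-j)=1$. The \emph{blocks of length $N\in\N$} of $g(w)=\sum\widehat g(l)w^l$ are
$$
g_j(w)=\sum_{l\ge0}\varphi(l/N-j)\widehat g(l)w^l,\quad j\ge0,
$$
and their sum is $g$.

\begin{lemma}\label{Lpol}
\begin{itemize}
\item[\rm(i)] If a polynomial $F$ vanishes to order at least $m+n$ at the origin, then $M_p(r,F)\lesssim(m+1)^{-n}M_p(r,F^{(n)})$ for $0<r\le1$.
\item[\rm(ii)] $\|Q'\|_{H^p}\le(\deg Q)\|Q\|_{H^p}$ for each polynomial $Q$.
\item[\rm(iii)] $\|g_j\|_{H^p}\le C(p,\gamma)e^{\gamma j}\|g\|_{H^p}$ for all $\gamma>0$ and $N\in\N$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) it suffices to take $n=1$. If $F'=z^mh$, then $|F(re^{i\theta})|\le\frac{r^{m+1}}{m+1}\sup_{u\le r}|h(ue^{i\theta})|$, and the Hardy--Littlewood maximal theorem applies. Part (ii) is Bernstein's inequality, proved for $p<1$ by Arestov \cite{Ar}.

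For (iii), put $K(\tau)=\sum_{l\in\mathbb Z}\varphi(l/N)e^{\gamma l/N}e^{il\tau}$. Then
$$
g_j(e^{i\theta})=\frac{e^{\gamma j}}{2\pi}\int_{-\pi}^\pi e^{ijN\tau}K(\tau)\,g\big(e^{-\gamma/N+i(\theta-\tau)}\big)\,d\tau .
$$
Repeated summation by parts gives $|K(\tau)|\le CN(1+N|\tau|)^{-2-2/p}$. Since $|g|^{p/2}\le P[|g|^{p/2}]$, we also have
$$
\big|g\big(e^{-\gamma/N+i(\theta-\tau)}\big)\big|^{p/2}\le C(1+N|\tau|)\,\M(|g|^{p/2})(\theta).
$$
Thus $|g_j|^p\le Ce^{p\gamma j}\M(|g|^{p/2})^2$ on the circle, and $\M$ is bounded on $L^2$.
\end{proof}

\begin{lemma}\label{Ltest}
Let $N>n\ge0$ be integers and let $\eta$ be carried by $\{|w|\le e^{-1/(16pN)}\}$. If $\int|Q^{(n)}|^q\,d\eta\le\beta\|Q\|^q_{H^p}$ for all polynomials $Q$ of degree at most $4N$, then $\|\eta\|_n\lesssim\beta$.
\end{lemma}

\begin{proof}
Split $g\in H^p$ into blocks of length $N$. For $j<3$ put $Q_j=g_j$. For $j\ge3$ write $g_j^{(n)}=w^{(j-3)N}Q_j^{(n)}$, where $Q_j$ involves only the powers $w^l$ with $2N\le l\le4N$. By Lemma~\ref{Lpol}(i) and (ii),
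$$
\|Q_j\|_{H^p}\lesssim N^{-n}\|g_j^{(n)}\|_{H^p}\lesssim(j+1)^n\|g_j\|_{H^p},\quad j\ge3 .
$$
The hypothesis and Lemma~\ref{Lpol}(iii), with $\gamma=1/(32p)$, give for all $j\ge0$
$$
\int|g_j^{(n)}|^q\,d\eta\lesssim\beta e^{-qj/(16p)}\|Q_j\|^q_{H^p}\lesssim\beta(j+1)^{nq}e^{-qj/(32p)}\|g\|^q_{H^p}.
$$
These bounds can be summed, by Minkowski's inequality if $q\ge1$ and by subadditivity if $q<1$.
\end{proof}

\subsection{Necessity}

Let $\mathcal P_k$ be the span of the monomials $z^m$ with $x_{k-1}\le pm\le x_k$. For $k\ge k_0$ let $\beta_k$ be the least constant such that
\begin{equation}\label{beta}
\int_{U_k}|F^{(n)}|^q\,d\mu\le\beta_k\,a_k(F)^\al,\quad F\in\mathcal P_k .
\end{equation}
It is finite and attained, because $\mathcal P_k$ is finite-dimensional.

\begin{proof}[Proof of the lower estimate in Theorem~\ref{Tred}]
\emph{Step 1: $\|\{\beta_k\}\|_{\ell^s}\lesssim\|D^{(n)}\|^q$.} Let $F\in\mathcal P_k$. By the monotonicity of integral means,
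$$
M_p^p(r,F)\le(r/r_k)^xM_p^p(r_k,F),
$$
where $x=x_{k-1}$ if $r\le r_k$ and $x=x_k$ if $r\ge r_k$. For both values of $x$ we have $c_j(r_j/r_k)^x=c_ke^{-E(x,t_j)}$. So Lemma~\ref{Lgeo}(i) gives $a_j(F)\le e^{1-|j-k|}a_k(F)$.

Choose $F_k$ extremal in \eqref{beta} with $a_k(F_k)=1$. Let $f=\sum\varepsilon_kb_kF_k$, where $\{b_k\}$ is a finitely supported non-negative sequence and the $\varepsilon_k$ are independent random signs. By \eqref{norm}, together with subadditivity if $p\le1$ and the inequalities of Minkowski and Young if $p>1$, we have $\|f\|^p_{A^p_\om}\lesssim\sum b_k^p$.

Since $\max\{|A+B|,|A-B|\}\ge|B|$, the expectation of $|f^{(n)}(z)|^q$ is at least $\frac12b_k^q|F_k^{(n)}(z)|^q$ for each $k$. Integrating this over the disjoint sets $U_k$ gives
$$
\sum_kb_k^q\beta_k\lesssim\|D^{(n)}\|^q\Big(\sum_kb_k^p\Big)^{q/p}.
$$
The claim follows by duality if $q<p$, and by taking one term at a time if $q\ge p$.

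\emph{Step 2: $\|\nu_k\|_0\lesssim\beta_k$.} Put $N=\lfloor N_k/(8p)\rfloor$. Then $N>n$ and $N\ge N_k/(16p)$, so Lemma~\ref{Ltest} applies to $\nu_k$ with order $0$ and to $\eta_k$ with order $n$. Given a polynomial $Q$ of degree at most $4N$, define the polynomials
$$
h^-(z)=\Big(\frac z{r_k}\Big)^{\lceil x_{k-1}/p\rceil}Q\Big(\frac z{R_k}\Big),\qquad
h^+(z)=\Big(\frac z{r_k}\Big)^{\lfloor x_k/p\rfloor-n}\,\overline{Q\big(e^{-1/N_k}r_k/\overline z\big)} .
$$
Let $F^\pm$ be the $n$-fold primitive of $h^\pm$ taken from the origin. Since $4N+n+1\le N_k/p$, both $F^\pm$ belong to $\mathcal P_k$. The order of $h^-$ at the origin is at least $x_{k-1}/p$, and that of $h^+$ is at least $3x_k/(8p)$. Also $M_p(r_k,h^\pm)\le\|Q\|_{H^p}$. If $\ka$ denotes the value of $\ka(z)$ on $U_k^\pm$, Lemma~\ref{Lpol}(i) therefore gives
$$
a_k(F^\pm)\lesssim c_k\ka^{-np}\|Q\|^p_{H^p}.
$$
On $U_k^\pm$ we have $c_kW(z)=|z/r_k|^\ka$ and $|z|\asymp r_k$, whence $|h^\pm|^p\asymp c_kW|Q\circ\pi_k|^p$. Inserting $F^\pm$ in \eqref{beta} yields
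$$
\int_{U_k^\pm}|Q\circ\pi_k|^q\,\ka^{nq}W^\al\,d\mu\lesssim\beta_k\|Q\|^q_{H^p}.
$$
Add the two estimates and apply Lemma~\ref{Ltest}.

\emph{Step 3: $\|\eta_k\|_n\lesssim\beta_k$ for $n\ge1$.} Let $Q$ be as above and put $m=\lceil x_{k-1}/p\rceil$, so that $m\asymp x_{k-1}$. Let $Q_0$ be the sum of the first two blocks of length $m$ of $Q$, and let $Q_1=Q-Q_0$. By Lemma~\ref{Lpol}(iii), both have $H^p$-norm $\lesssim\|Q\|_{H^p}$.

The polynomial $Q_1$ involves only powers between $m$ and $4N$. Hence $Q_1(z/R_k)\in\mathcal P_k$, and \eqref{beta} gives $\int|Q_1^{(n)}|^q\,d\eta_k\lesssim\beta_k\|Q\|^q_{H^p}$. On the other hand, $\deg Q_0\le2m$, and $m^{nq}\eta_k\lesssim\nu_k$ by \eqref{layer}. So Step 2 and Lemma~\ref{Lpol}(ii) give
$$
\int|Q_0^{(n)}|^q\,d\eta_k\lesssim m^{-nq}\beta_k\|Q_0^{(n)}\|^q_{H^p}\lesssim\beta_k\|Q\|^q_{H^p}.
$$
Another application of Lemma~\ref{Ltest} finishes the proof.
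\end{proof}

\section{Carleson measures for $A^p_\om$}

We now translate Theorem~\ref{Tred} into moments. The order $n\ge0$ is kept arbitrary, so that the results also serve in the next section.

The quantities $C_{\om,n}(\mu)$ and $M_{\om,n}(\mu)$ are monotone and subadditive in $\mu$. If $\mu$ is carried by $\{|z|\le R\}$ with $R<1$, then $C_{\om,n}(\mu)$ is finite and, for $q<p$, $M_{\om,n}(\mu)$ is bounded. This is because $\mu_{\al x}(I)\le R^{\al x}\mu(\D)$, $1/|I|\le x$ and $\om_x^{1/x}\to1$. In the proofs below we may therefore assume that $\mu$ is carried by $\bigcup_{k\ge k_0}U_k$. By \eqref{mon},
$$
\Theta(x,I):=\frac{x^{nq}\mu_{\al x}(I)}{\om_x^\al}\asymp x^{nq}\int_{V(I)}e^{-\al E(x,t)}W(z)^\al\,d\mu(z).
$$

\begin{lemma}\label{Ladm}
Let $\mu$ be carried by $\bigcup_{k\ge k_0}U_k$.
\begin{itemize}
\item[\rm(i)] Let $k\ge k_0$ and $|I|\ge2/N_k$, and put $x^-=x_{k-1}+1/|I|$ and $x^+=x_k-1/|I|$. Then $x^\pm\in[x_{k-1},x_k]$, the pairs $(x^\pm,I)$ are admissible, and
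$$
\nu_k(S(I))+|I|^{-nq}\eta_k(S(I))\lesssim\Theta(x^-,I)+\Theta(x^+,I).
$$
\item[\rm(ii)] Let $(x,I)$ be admissible and $x_{m-1}\le x\le x_m$. For $l\ge0$ let $I_l$ be the interval concentric with $I$ of length $15(l+1)|I|$. Let $\mathcal J_l$ be a cover of $I$ by subintervals of $I_l$ of length $(3l+7)/x$, with overlap at most two. Then
$$
\Theta(x,I)\lesssim\sum_{k\ge k_0}\ \sum_{l\ge\max\{0,|m-k|-2\}}e^{-\al l}(l+1)^{nq}\Big(\nu_k(S(I_l))+\sum_{J\in\mathcal J_l}\frac{\eta_k(S(J))}{|J|^{nq}}\Big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $\delta=1/|I|$.

(i) The intervals $[x^\pm-\delta,x^\pm+\delta]$ lie in $[x_{k-1},x_k]$, where $\Lambda$ is affine. So the second difference of $L$ at $x^\pm$ with step $\delta$ is at most $2<\log8$, and the pairs are admissible. If $z\in U_k^\pm$ and $\pi_k(z)\in S(I)$, then $z\in V(I)$ and $\rho(z)\le|I|$. Lemma~\ref{Lgeo}(ii) then gives $E(x^\pm,t)\le1$. Since $x^+\ge x_k/2$ and $x^-\ge\max\{x_{k-1},\delta\}$, the estimate follows from \eqref{layer}.

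(ii) The covers exist because $1/x\le|I|$. Let $z\in U_k$ and $h=\rho(z)/3$. The second difference of $\Lambda$ at $x$ with step $\delta$ is at most $2+\log8$, by admissibility. That of $\psi$ at $t$ with step $h$ is at most $2$, by Lemma~\ref{Lgeo}(iii). Therefore
$$
0\le E(x+\delta,t+h)+E(x-\delta,t-h)\le2E(x,t)-2\delta h+4+\log8,
$$
and so $\rho(z)\le3(E(x,t)+4)|I|$.

Split $V(I)\cap U_k$ into the sets $X_{k,l}$ on which $l\le E(x,t)<l+1$. By Lemma~\ref{Lgeo}(i), $X_{k,l}$ is empty unless $l\ge|m-k|-2$. By what we have just shown, $\pi_k(X_{k,l})\subset S(I_l)$. This settles the case $n=0$.

For $n\ge1$, Lemma~\ref{Lgeo}(iii) gives $x\le\ka+3(l+2)/\rho$ on $X_{k,l}$. Outside $H_k$ this implies $x\lesssim(l+1)\ka$ by \eqref{layer}, which accounts for the term with $\nu_k$. On $H_k$ it implies $\rho\le(3l+7)/x$. Hence $\pi_k(X_{k,l}\cap H_k)$ is covered by the squares $S(J)$ with $J\in\mathcal J_l$. As $x\asymp(l+1)/|J|$ and $W\asymp1/c_k$ on $H_k$, this accounts for the term with $\eta_k$.
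\end{proof}

Part (i) controls all intervals. Indeed, $\nu_k$ and $\eta_k$ vanish on $S(I)$ if $|I|<1/N_k$, and an interval with $1/N_k\le|I|<2/N_k$ can be doubled.

\subsection{Case $0<q<p<\infty$}

Theorem~\ref{T1}(a) is the case $n=0$ of the next result.

\begin{theorem}\label{Tlow}
Let $q<p$, and assume that $n=0$ or $q\ge2$. Then $D^{(n)}:A^p_\om\to L^q(\mu)$ is bounded if and only if $M_{\om,n}(\mu)\in L^s_\om$.
\end{theorem}

\begin{proof}
For $j\ge1$ put $\Psi_j(\theta)=c_j^{1-\al}M_{\om,n}(\mu)(r_je^{i\theta})$. By \eqref{mon},
\begin{equation}\label{Psi}
\Psi_j(\theta)\asymp\sup_{(x,I):\,\theta\in I}e^{-(1-\al)E(x,t_j)}\frac{\Theta(x,I)}{|I|}.
\end{equation}
Since $(1-\al)s=1$, for each $\theta$ the function $r\mapsto M_{\om,n}(\mu)(re^{i\theta})^s$ has the form required in Lemma~\ref{Ldisc}. Integration in $\theta$ gives
$$
\|M_{\om,n}(\mu)\|^s_{L^s_\om}\asymp\sum_{j\ge1}\|\Psi_j\|^s_{L^s}.
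$$
By Theorem~\ref{Tred} it remains to compare this sum with $\sum\sigma_k^s$.

As $E(x^\pm,t_k)=0$, Lemma~\ref{Ladm}(i) and \eqref{Psi} give $(\nu_k)_0^*+(\eta_k)_n^*\lesssim\Psi_k$. Hence $\sigma_k\lesssim\|\Psi_k\|_{L^s}$ by Theorem~A(ii).

Conversely, let $Y_k=(\nu_k)_0^*+\M((\eta_k)_n^*)$. Then $\|Y_k\|_{L^s}\lesssim\sigma_k$, because $s>1$. In the notation of Lemma~\ref{Ladm}(ii), for $\theta\in I$ we have $\nu_k(S(I_l))\le|I_l|Y_k(\theta)$ and
$$
\sum_{J\in\mathcal J_l}\frac{\eta_k(S(J))}{|J|^{nq}}\le\sum_{J\in\mathcal J_l}\int_J(\eta_k)_n^*\le2|I_l|Y_k(\theta).
$$
Summing over $l$, we get $\Theta(x,I)\lesssim|I|\sum_ke^{-\al|m-k|/2}Y_k(\theta)$. Moreover, $E(x,t_j)\ge|m-j|-1$. So \eqref{Psi} yields
$$
\Psi_j\lesssim\sum_{k\ge k_0}e^{-\gamma|j-k|}Y_k,\qquad\gamma=\min\{\al/2,1-\al\}>0 .
$$
Young's inequality now gives $\sum_j\|\Psi_j\|^s_{L^s}\lesssim\sum_k\sigma_k^s$.
\end{proof}

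\subsection{Case $0<p\le q<\infty$}

Taking $n=0$ below gives Theorem~\ref{T1}(b).

\begin{theorem}\label{Thigh}
Let $q\ge p$, and assume that $n=0$, $q>p$ or $q\ge2$. Then $D^{(n)}:A^p_\om\to L^q(\mu)$ is bounded if and only if $C_{\om,n}(\mu)<\infty$.
\end{theorem}

\begin{proof}
Note that $C_{\om,n}(\mu)=\sup\Theta(x,I)/|I|^\al$. Lemma~\ref{Ladm}(i) and Theorem~A(i) give $\sigma_k\lesssim C_{\om,n}(\mu)$. Conversely, by Theorem~A(i) and $\al\ge1$, the expression in parentheses in Lemma~\ref{Ladm}(ii) is
$$
\lesssim\sigma_k\Big(|I_l|^\al+\sum_{J\in\mathcal J_l}|J|^\al\Big)\lesssim\sigma_k(l+1)^\al|I|^\al .
$$
Summing over $l$ and $k$ gives $C_{\om,n}(\mu)\lesssim\sup_k\sigma_k$, and Theorem~\ref{Tred} applies.
\end{proof}

\subsection{Reproducing kernels}

Here $p=q=2$ and $n=0$.

\begin{proof}[Proof of Theorem~\ref{T1}{\rm(c)}]
The condition is necessary, since $\|B_a^\om\|^2_{A^2_\om}=B_a^\om(a)$. Assume conversely that the supremum, which we call $K$, is finite.

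Let $k\ge k_0$ and $\zeta\in U_k$, write $\ka=\ka(\zeta)$ and $\rho=\rho(\zeta)$, and put $u_m=|\zeta|^{2m}/\om_{2m}$. By \eqref{mon} and Lemma~\ref{Lgeo}(iii),
$$
u_m\lesssim W(\zeta)e^{-|2m-\ka|\rho/3}.
$$
By Lemma~\ref{Lgeo}(ii), $u_m\gtrsim W(\zeta)$ when $2m\in[x_{k-1},x_k]$ and $|2m-\ka|\le1/\rho$. These conditions place $2m$ in an interval of length $1/\rho\ge10$. Hence
$$
\sum_mu_m\asymp\frac{W(\zeta)}\rho,\qquad\sum_m|m-\ka/2|\,u_m\lesssim\frac{W(\zeta)}{\rho^2}.
$$
As $|e^{i(m-\ka/2)\theta}-1|\le|m-\ka/2||\theta|$, there is an absolute constant $\varepsilon>0$ such that
\begin{equation}\label{kernel}
\Big|\sum_mu_me^{im\theta}\Big|\asymp\frac{W(\zeta)}{\rho(\zeta)},\quad|\theta|\le\varepsilon\rho(\zeta).
\end{equation}

Now let $a$ and $z$ lie in the same half $U_k^\pm$, with $\rho(z)\le\rho(a)$ and $|\arg(z\overline a)|\le\varepsilon\rho(a)/2$. The point $\zeta=\sqrt{|az|}$ lies in that half too, and it satisfies $W(\zeta)^2=W(a)W(z)$ and $\rho(a)/2\le\rho(\zeta)\le\rho(a)$. Applying \eqref{kernel} at $\zeta$ and at $a$, we get
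$$
\frac{|B_a^\om(z)|^2}{B_a^\om(a)}\asymp\frac{W(z)}{\rho(a)} .
$$
So the set of these $z$ has $W\mu$-measure $\lesssim K\rho(a)$.

If $\rho(a)\le|I|$, then $\lesssim|I|/\rho(a)$ rotations of this set cover $\{z\in V(I)\cap U_k^\pm:\rho(z)\le\rho(a)\}$. Taking the supremum over such $a$ gives $\nu_k(S(I))\lesssim K|I|$. Thus $\sup_k\sigma_k<\infty$ by Theorem~A(i), and Theorem~\ref{Tred} shows that $\mu$ is a $2$-Carleson measure.
\end{proof}

\section{Differentiation operators from $A^p_\om$ to $L^q(\mu)$}

Only the range of exponents in which the Hardy space criterion involves a tent space with finite inner exponent remains.

\begin{proof}[Proof of Theorem~\ref{T2}]
Parts (a) and (b) were proved in Theorems~\ref{Thigh} and~\ref{Tlow}, respectively. Let $q\le p$ and $q<2$. By Theorem~\ref{Tred}, $D^{(n)}$ is bounded if and only if both $\{\|\nu_k\|_0\}$ and $\{\|\eta_k\|_n\}$ belong to $\ell^s$.

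The measures $\nu_k$ are exactly those that Theorem~\ref{Tred}, with order $0$, attaches to $\ka^{nq}\mu$. The first condition therefore says that $\ka^{nq}\mu$ is a $q$-Carleson measure for $A^p_\om$.

Since $\pi_k(z)=z/R_k$ on $H_k$, we have $\Phi_{\eta_k}=\Phi_k$. So Theorem~A(iii) gives $\|\eta_k\|_n\asymp\|\Phi_k\|_{T^s_{2/(2-q)}}$ for $k\ge k_0$. The finitely many remaining functions $\Phi_k$ are bounded and compactly supported in $\D$, so their norms are finite. This proves (c).
\end{proof}

\end{document}
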